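# Gradient estimates for pseudo-harmonic maps without derivatives of the torsion, and a Carnot–Carathéodory comparison theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chong, Dong, Ren and Zhang proved a gradient estimate for pseudo-harmonic maps into regular balls, assuming a lower Ricci bound and bounds on the torsion $A$ and on $\operatorname{div}A$. We remove the hypothesis on $\operatorname{div}A$ and the integrability of the CR structure. We obtain the optimal rate $K+R^{-2}$ on Carnot–Carathéodory balls, and prove the Cheng–Yau estimate under the same hypotheses. The main tool is a maximum principle that tolerates the divergence of a bounded vector field. When $\nabla A$ is also bounded, we prove a sub-Laplacian comparison theorem for the Carnot–Carathéodory distance of a pseudo-Hermitian manifold with torsion.

## 1. Introduction

### Setting

Let $(M^{2m+1},\theta,J)$ be a connected contact metric manifold. Write $H=\ker\theta$, let $g=\langle\cdot,\cdot\rangle$ be the Levi metric on $H$, and let $\xi$ be the Reeb field. Tanno's connection $\nabla$ [T] preserves $H$, $g$ and $\xi$. In the normalization of [CDRZ], its torsion is
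$$T(X,Y)=2\langle JX,Y\rangle\xi,\qquad T(\xi,X)=\tau X\qquad(X,Y\in H),$$
where $\tau$ is symmetric and $\tau J=-J\tau$. Put $A=\langle\tau\cdot,\cdot\rangle$, and let $|A|$ be the operator norm of $\tau$.

If the CR structure is integrable, $M$ is *pseudo-Hermitian*. Then $\nabla$ is the Tanaka–Webster connection and $\nabla J=0$. If also $A=0$, then $M$ is *Sasakian*.

Let $\mathcal R$ be the curvature of $\nabla$, and let $(e_i)$ be an orthonormal frame of $H$. Define $\operatorname{Ric}(X,Y)=\sum_i\langle\mathcal R(e_i,X)Y,e_i\rangle$ on $H$. In the pseudo-Hermitian case,
$$\operatorname{Ric}(X,X)=\langle R_*X,X\rangle+2(m-1)A(X,JX),$$
where $R_*$ is the pseudo-Hermitian Ricci tensor [CDRZ, §3]. So in that case $\operatorname{Ric}$ may be replaced by $R_*$ in all our theorems.

We write $d$ for the Carnot–Carathéodory (CC) distance, $B(x,R)$ for CC balls, $\nabla u$ for the horizontal gradient, and $\Delta_b$ for the sub-Laplacian. A smooth map $f$ into a Riemannian manifold is *pseudo-harmonic* if $\sum_i(\nabla_{e_i}df)(e_i)=0$. Put $d_bf=df|_H$ and $f_0=df(\xi)$.

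Let $N$ be complete, with sectional curvature at most $\kappa\ge0$. A geodesic ball $B_D(p_0)\subset N$ is *regular* if it misses the cut locus of $p_0$ and $\sqrt\kappa D<\pi/2$.

Throughout, $C$ denotes positive constants depending only on $m$.

### Previous results

Chong, Dong, Ren and Zhang [CDRZ] consider a complete pseudo-Hermitian manifold with $R_*\ge-k$ and $|A|,|\operatorname{div}A|\le k_1$ on a ball of radius $2R>2$ for the Webster metric $g+\theta^2$. For the Webster distance $r_1$ they prove
$$\Delta_br_1\le C\Big(r_1^{-1}+\sqrt{1+k+k_1+k_1^2}\Big).\tag{1.1}$$
For pseudo-harmonic maps into a regular ball they deduce, on the ball of radius $R$,
$$|d_bf|^2\le c_2\Big(c_1+\frac{c_1}{c_1+R^{-1}}+\frac1R\Big).\tag{1.2}$$
Here $c_1$ depends on $k,k_1$, and $c_2$ depends also on $\kappa,D$.

*Gradient estimates.* Ren–Yang–Chong [RYC] treat maps from Sasakian manifolds to Cartan–Hadamard manifolds, assuming a comparison inequality for the CC distance. Luo [Lu] treats totally geodesic foliations. Baudoin–Gordina–Mariano [BGM] prove a scale-invariant Cheng–Yau estimate in a class that includes Sasakian manifolds with $\operatorname{Ric}\ge0$.

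Estimates for functions with $A\ne0$ appear in [BW, CKLT, R, DRZ]; see [BY] for general foliations. Every such estimate whose statement I know either involves a derivative of the torsion or assumes $[\Delta_b,\xi]u=0$. The recent preprint [YZZ] treats comparison theorems and gradient estimates on contact Riemannian manifolds. Its full text was not available to me, and I make no comparison with it.

*Comparison for the CC distance.* Sharp theorems for Sasakian manifolds are proved in [AL, LL, BGKT]. For $m\ge2$ they need separate lower bounds on the holomorphic sectional curvature and on the rest of the Ricci curvature. Barilari–Rizzi [BR] give general theorems in terms of canonical curvatures along geodesics.

Chang–Kuo–Lin–Tie [CKLT] state a Sasakian theorem under a Ricci bound alone, with leading constant exponential in $m$. For $A\neq0$ they take the comparison as a hypothesis. We do not use their theorem; the constant $1$ given for $m=1$ in its arXiv version is below the Heisenberg value $4$.

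### New results

In Theorems 1 and 2, $M$ is any contact metric manifold, $K\ge0$, $R>0$, and the only assumption is
$$B(x_0,R)\text{ is relatively compact, and on it }\operatorname{Ric}\ge-K,\quad|A|\le K.\tag{H}$$

**Theorem 1.** *Assume* (H). *Let $f:B(x_0,R)\to B_D(p_0)$ be a pseudo-harmonic map into a regular ball, and put $c=\cos(\sqrt\kappa D)$. Then, at $x_0$,*
$$|d_bf|^2\le C\,\frac{D^2}{c^5}\Big(K+\frac1{R^2}\Big),\qquad|f_0|^2\le C\,\frac{D^2}{c^7}\Big(K+\frac1{R^2}\Big)^2.$$

A CC ball lies in the Webster ball with the same centre and radius. Hence, in the setting of (1.2), Theorem 1 gives
$$|d_bf|^2\le CD^2c^{-5}\,(k+\sup|A|+R^{-2})$$
**with no assumption on $\operatorname{div}A$**. Section 7 shows that each of the three terms is necessary and has the right order. The powers of $c$ are not claimed to be optimal.

**Theorem 2.** *Assume* (H). *If $u>0$ and $\Delta_bu=0$ on $B(x_0,R)$, then at $x_0$*
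$$|\nabla\log u|^2+|\xi\log u|\le C(K+R^{-2}).$$

For $\varepsilon>0$, let $r_\varepsilon$ be the distance from $x_0$ in the metric $g_\varepsilon=g+\varepsilon^{-1}\theta^2$. Let $r_0=d(x_0,\cdot)$.

**Theorem 3.** *Let $M$ be a complete pseudo-Hermitian manifold. Let $K,\varepsilon\ge0$ with $\varepsilon K\le1$, and suppose that on $\{r_\varepsilon<R\}$*
$$\operatorname{Ric}\ge-K,\qquad|A|\le K,\qquad|\nabla_HA|\le K^{3/2},\qquad|\nabla_\xi A|\le K^2.$$
*Then on this set, in the sense of distributions,*
$$\tfrac12\Delta_br_\varepsilon^2\le N_m+C\sqrt K\,r_\varepsilon,\qquad N_m=\min\{8m-3,\ 2m+32\}.$$
*In particular, $\Delta_br_\varepsilon\le(N_m-|\nabla r_\varepsilon|^2)/r_\varepsilon+C\sqrt K$ wherever $r_\varepsilon$ is smooth.*

The case $\varepsilon=0$ is a comparison theorem for the CC distance that allows torsion and needs no sectional curvature bound. The best constant on the Heisenberg group is $2m+3$ (see [BGKT]). Thus $N_1$ is optimal, and $N_m$ is always within $29$ of optimal.

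The case $\varepsilon=1$ removes the additive $1$ from (1.1). When $A\ne0$, however, Theorem 3 assumes more about $\nabla A$ than (1.1) does. Theorems 1 and 2 do not use Theorem 3.

**Corollary 4.** *Let $M$ be a complete noncompact contact metric manifold with $A=0$ and $\operatorname{Ric}\ge0$. Let $f:M\to N$ be pseudo-harmonic, and put $\rho=d_N(p_0,f)$.*

1. *Suppose $N$ is Cartan–Hadamard. If $\rho=o(r_0)$, then $f$ is constant. If $\rho=o(r_0^2)$, then $f_0=0$.*
2. *Suppose $\kappa>0$, and that the open ball $B_{\pi/(2\sqrt\kappa)}(p_0)$ contains $f(M)$ and misses the cut locus of $p_0$. If $1/\cos(\sqrt\kappa\rho)=o(r_0^{2/5})$, then $f$ is constant.*

This follows by letting $R\to\infty$ in Theorem 1 at each point. It extends the Liouville theorem of [CDRZ], which requires the image to lie in a fixed regular ball.

### Method

In the usual Bernstein argument, both $\operatorname{div}A$ and the sub-Laplacian of the cutoff enter through divergences of bounded vector fields. We show that such terms can be ignored at a suitable point where the function is comparable to its maximum (Proposition 6). The proof rests on a local bound for the Fisher information of the heat flow (Lemma 5), in which derivatives of $A$ disappear after integration by parts.

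## 2. Basic identities

For horizontal $X,Y,Z$ we have
$$\sum_i(\nabla_{e_i}J)e_i=0,\qquad\langle\mathcal R(\xi,X)Y,Z\rangle=(\nabla_YA)(X,Z)-(\nabla_ZA)(X,Y).\tag{2.1}$$

For the first identity, closedness of $d\theta$ says that the cyclic sum of $\langle(\nabla_XJ)Y,Z\rangle$ vanishes. Put $X=e_i$, $Y=Je_i$ and sum. The term containing $\nabla_Z$ is $\frac12Z|J|^2=0$. Since $\nabla_XJ$ is skew and anticommutes with $J$, each of the other two terms equals $-\langle J\sum_i(\nabla_{e_i}J)e_i,Z\rangle$.

For the second, the horizontal part of the first Bianchi identity is
$$\mathcal R(\xi,X)Y-\mathcal R(\xi,Y)X=(\nabla_Y\tau)X-(\nabla_X\tau)Y.$$
So the difference of the two sides of the claimed identity is symmetric in $X,Y$ and skew in $Y,Z$. Hence it is zero.

Let $f$ be any smooth map into $N$. Put $\beta(X,Y)=(\nabla_Xdf)(Y)$, $f_i=df(e_i)$ and $\mathcal T=\sum_i\beta(e_i,e_i)$. For horizontal $X,Y$,
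$$\beta(X,Y)-\beta(Y,X)=-2\langle JX,Y\rangle f_0,\qquad\nabla_Xf_0=\beta(\xi,X)+df(\tau X).\tag{2.2}$$
Norms of $\beta$, of $\nabla f_0$ and of Hessians always refer to horizontal arguments. From (2.1) and (2.2),
$$|\beta|^2\ge\frac{|\mathcal T|^2}{2m}+2m|f_0|^2,\qquad\operatorname{div}(J\nabla u)=2m\,\xi u\quad\text{for functions }u.\tag{2.3}$$
Here $\operatorname{div}X=\sum_i\langle\nabla_{e_i}X,e_i\rangle$ is also the divergence for the contact volume.

Differentiate (2.2), take traces, and use the Ricci identity
$$(\nabla^2_{U,V}df-\nabla^2_{V,U}df)(W)=R^N(df\,U,df\,V)df\,W-df(\mathcal R(U,V)W)-\beta(T(U,V),W).$$
By (2.1), $\sum_i\mathcal R(\xi,e_i)e_i=\operatorname{div}\tau$. We obtain
$$\sum_i(\nabla^2_{e_i,e_i}df)(X)=\nabla_X\mathcal T+4\nabla_{JX}f_0+df(\operatorname{Ric}X-2\tau JX)+\sum_iR^N(f_i,df\,X)f_i,$$
$$\Delta_bf_0=\nabla_\xi\mathcal T+2\operatorname{div}(df\circ\tau)+\sum_iR^N(f_i,f_0)f_i.\tag{2.4}$$
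In the integrable case these are the usual CR Bochner formulas [RYC].

Suppose $\operatorname{Ric}\ge-1$ and $|A|\le1$. Put $a=|d_bf|$ and $b=|f_0|$. Define a horizontal field $Y$ by $\langle Y,X\rangle=\langle f_0,df(\tau X)\rangle$, so that $|Y|\le ab$. The two formulas give
$$\tfrac12\Delta_ba^2\ge|\beta|^2+\langle\nabla\mathcal T,d_bf\rangle-4a|\nabla f_0|-3a^2-\kappa a^4,\tag{2.5}$$
$$\tfrac12\Delta_bb^2\ge|\nabla f_0|^2+\langle\nabla_\xi\mathcal T,f_0\rangle-2a|\nabla f_0|-\kappa a^2b^2+2\operatorname{div}Y.\tag{2.6}$$

Now let $u>0$ solve $\partial_tu=\Delta_bu$. Put $w=\log u$, $w_0=\xi w$, $a=|\nabla w|$ and
$$L=\Delta_b+2\langle\nabla w,\nabla\,\cdot\,\rangle-\partial_t,\qquad\text{so that}\qquad uLF=(\Delta_b-\partial_t)(uF).$$
Apply (2.5) to $w$, using $\Delta_bw=\partial_tw-a^2$, and apply (2.4) to $u$. This gives
$$La^2\ge2|\nabla^2w|^2-8a|\nabla w_0|-6a^2,\qquad Lw_0^2=2|\nabla w_0|^2+\frac{4w_0}{u}\operatorname{div}(\tau\nabla u).\tag{2.7}$$

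## 3. A local Fisher information bound

Write $B_j=B(x_1,j)$. Call $B_4$ *normalized* if it is relatively compact and $\operatorname{Ric}\ge-1$, $|A|\le1$ on it.

The horizontal gradient of a CC-Lipschitz function is bounded by its Lipschitz constant [GN]. Mollification in charts increases this bound by an arbitrarily small amount, because Friedrichs' commutator tends to zero locally uniformly on continuous functions. Mollifying functions of $d(x_1,\cdot)$, we get smooth functions $\eta,\zeta$ on $B_4$ such that:

- $\eta$ has compact support, $0\le\eta\le1$, $\eta=1$ on $B_2$, and $|\nabla\eta|\le1$;
- $\zeta\ge0$, $\zeta(x_1)=0$, $\zeta=3$ outside $B_1$, and $|\nabla\zeta|\le4$.

No bound on their second derivatives will be used.

**Lemma 5.** *Let $B_4$ be normalized. Let $u>0$ be a smooth solution of $\partial_tu=\Delta_bu$ on $B_4\times[0,1]$ with $\int_{B_4}u(t)\le1$ for all $t$. Then*
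$$\int_{B_2}\frac{|\nabla u(t)|^2}{u(t)}\le\frac Ct\qquad(0<t\le1).$$

*Proof.* All integrals in this proof are taken against $u\,d\mathrm{vol}$, which has mass at most $1$. With $w=\log u$ and $a=|\nabla w|$, put
$$I=\int\eta^4a^2,\qquad V=\int\eta^6w_0^2,\qquad P=\int\eta^4a^4,$$
$$S=1+\int\eta^4|\nabla^2w|^2,\qquad Z=\int\eta^6|\nabla w_0|^2.$$

*Step 1: inequalities at a fixed time.* An integration by parts of Lions–Villani type [LV] gives
$$P=-\int\operatorname{div}(\eta^4a^2\nabla w)\le CS^{1/2}P^{1/2}+4P^{3/4}.$$
Together with (2.3), this yields
$$P\le CS,\qquad I\le\int\eta^2a^2\le CS^{1/2},\qquad V\le\int\eta^4w_0^2\le S.\tag{3.1}$$

Next put $U=\int|\eta^2w_0|^{8/3}$. Multiply $2m\,\xi u=\operatorname{div}(J\nabla u)$ by the $C^1$ function $\eta^{16/3}|w_0|^{2/3}w_0$ and integrate by parts. Hölder's inequality with exponents $4,2,4$ gives
$$U\le C\int|\eta^2w_0|^{2/3}\big(\eta^3|\nabla w_0|+\eta^2|w_0|\big)\,\eta a\le CU^{1/4}(Z+S)^{1/2}S^{1/4}.$$
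Therefore
$$\int\eta^5w_0^2\,a\le U^{3/4}P^{1/4}\le C(Z+S)^{1/2}S^{1/2}.\tag{3.2}$$

*Step 2: evolution.* For a compactly supported $\phi$ independent of $t$,
$$\frac d{dt}\int\phi F=-\int\phi\,LF-\int\langle\nabla\phi,\nabla F+F\nabla w\rangle.$$
By (2.7), (3.1) and $S\ge1$,
$$\begin{aligned}I'&\le-2(S-1)+8\int\eta^4a|\nabla w_0|+6I+4\int\eta^3\big(2a|\nabla^2w|+a^3\big)\\&\le-2S+CZ^{1/2}S^{1/4}+CS^{3/4}.\end{aligned}$$
In $V'$ we integrate the torsion term by parts:
$$V'=-2Z+4\int\langle\nabla(\eta^6w_0),\tau\nabla w\rangle-6\int\eta^5\langle\nabla\eta,\,2w_0\nabla w_0+w_0^2\nabla w\rangle.$$
By (3.1) and (3.2),
$$V'\le-2Z+C(Z+S)^{1/2}S^{1/2}\le-Z+C_0S$$
for some $C_0=C_0(m)$.

*Step 3: conclusion.* Let $\delta=1/(3+C_0)$ and $E=t^2I+\delta t^3V$. For $0<t\le1$,
$$E'\le-t^2S-\delta t^3Z+Ct^2Z^{1/2}S^{1/4}+CtS^{1/2}+Ct^2S^{3/4}.$$
The third term is at most $\delta t^3Z+CtS^{1/2}$. With $y=t^2S$, we get
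$$E'\le-y+Cy^{1/2}+Cy^{3/4}\le C.$$
Since $E(0)=0$, it follows that $t^2I\le Ct$. ∎

Let $P_t$ be the Dirichlet heat semigroup of $\Delta_b$ on $B_4$. Take $0\le\psi\in C_c^\infty(B_4)$ with $\int\psi=1$, and put $u=P_t\psi$. Then $u\ge0$, $\int u\le1$, and $u\to\psi$ in $L^2$ as $t\to0$. By Hörmander's hypoellipticity theorem, $u$ is smooth for $t>0$.

Apply Lemma 5 to $(u(\cdot+s)+\delta)/(1+\delta\operatorname{vol}B_4)$ for arbitrary $s,\delta>0$, and use Cauchy–Schwarz. This gives
$$\int_{B_2}|\nabla P_t\psi|\,d\mathrm{vol}\le C(1+t^{-1/2})\qquad(t>0).\tag{3.3}$$

## 4. A maximum principle with divergence terms

**Proposition 6.** *Let $B_4=B(x_1,4)$ be normalized. Let $Q\ge0$ be continuous on $B_4$ and smooth where positive, with $Q(x_1)>0$ and $Q\le4Q(x_1)$. Let $X$ be a smooth horizontal field on $\{Q>0\}$ with $|X|\le1$, and let $q\ge1$. Then there is a point at which*
$$Q\ge\tfrac12Q(x_1)\qquad\text{and}\qquad\Delta_b\log Q-\operatorname{div}X+q|\nabla\log Q|^2\le Cq.$$

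*Proof.* The function $Qe^{-\zeta}$ attains its maximum $Q_*\ge Q(x_1)$ in $B_1$. On $\{Q>0\}$ put
$$G=2q\log(Qe^{-\zeta}/Q_*),\qquad\Xi=2q(\nabla\zeta-X),\qquad\Lambda=10q.$$
Then $\max G=0$ and $|\Xi|\le\Lambda$. The set $\Omega=\{G\ge-1\}$ is a compact subset of $B_1$, and $Q\ge e^{-1/2}Q(x_1)$ on it. Also
$$\Delta_bG+\operatorname{div}\Xi+|\nabla G|^2\ge2q\big(\Delta_b\log Q-\operatorname{div}X+q|\nabla\log Q|^2\big)-64q^2.$$
Let $\lambda$ be the minimum of the left side over $\Omega$. It suffices to prove $\lambda\le C\Lambda^2$, and we may assume $\lambda\ge1$.

Put $p=(1+G)_+\in[0,1]$ and $W=p^3$, both extended by zero. Then $W\in C_c^2(B_2)$ and $\max W=1$. On $\Omega$,
$$\begin{aligned}\Delta_bW+\operatorname{div}(3p^2\Xi)&=3p^2(\Delta_bG+\operatorname{div}\Xi)+6p\big(|\nabla G|^2+\langle\Xi,\nabla G\rangle\big)\\&\ge3\lambda p^2+3p|\nabla G|^2-6p\Lambda|\nabla G|\\&\ge\lambda W-3\Lambda^2.\end{aligned}$$
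The resulting inequality holds trivially off $\Omega$. Test it against $P_t\psi$ and use (3.3):
$$-\frac d{dt}\Big(e^{-\lambda t}\int W\,P_t\psi\Big)\le e^{-\lambda t}\big(3\Lambda^2+C\Lambda(1+t^{-1/2})\big).$$
Integrating over $0<t<\infty$ gives
$$\int W\psi\le\frac{3\Lambda^2}\lambda+\frac{C\Lambda}{\sqrt\lambda}.$$
Let $\psi$ concentrate at a maximum point of $W$. The left side tends to $1$, so $\lambda\le C\Lambda^2$. ∎

## 5. The gradient estimates

We use the function $\Phi=a^2+\mu b^2$, as in [BG, CKLT, RYC]. Dividing by a power of a concave function of the map follows [Ch, CDRZ].

### Choice of a point and a scale

Replacing $\theta$ by $s^{-2}\theta$, with $s$ constant, leaves $\nabla$ and pseudo-harmonicity unchanged. It replaces $d,K,a,b$ by $d/s,\ s^2K,\ sa,\ s^2b$.

We use a standard point-picking argument. Assume (H) and set
$$R_0=(K+R^{-2})^{-1/2},\qquad s(x)=\tfrac18\big(\tfrac12R_0-d(x_0,x)\big)_+.$$
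For a smooth weight $\omega>0$ and $\mu,\sigma\in(0,1]$, define
$$Q_\sigma=\omega\,(\sigma^2s^2a^2+\mu\sigma^4s^4b^2)^{1/2}.$$
Suppose this function has a positive maximum, attained at $x_1$. On $B(x_1,4\sigma s(x_1))$ we have $s\ge s(x_1)/2$. After rescaling by the constant $\sigma s(x_1)$, this ball is normalized. In the rescaled structure, $Q=\omega\sqrt\Phi$ satisfies
$$Q(x_1)=\max Q_\sigma,\qquad Q\le4Q(x_1)\quad\text{on }B_4.\tag{5.1}$$

Where $\Phi>0$, put $\ell=\frac12\log\Phi$ and $X=2\mu Y/\Phi$. Since $|Y|\le ab$, we have $|X|\le\sqrt\mu\le1$. A direct computation gives
$$\Delta_b\ell-\operatorname{div}X=\frac{\frac12\Delta_b\Phi-2\mu\operatorname{div}Y}{\Phi}-2|\nabla\ell|^2+2\langle X,\nabla\ell\rangle.\tag{5.2}$$

### Proof of Theorem 1

Let $\phi(t)=(1-\cos\sqrt\kappa t)/\kappa$, or $\phi(t)=t^2/2$ if $\kappa=0$. Let $\rho=d_N(p_0,\cdot)$. The Hessian comparison theorem gives $\operatorname{Hess}\phi(\rho)\ge(1-\kappa\phi(\rho))g_N$ on the regular ball. Put
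$$v=1-\Big(1-\frac c2\Big)\frac{\phi(\rho\circ f)}{\phi(D)}.$$
Since $\kappa\phi(D)=1-c$ and $\phi(D)\le D^2/2$,
$$\frac c2\le v\le1,\qquad-\Delta_bv\ge\Big(\kappa v+\frac c{D^2}\Big)a^2.$$
Let $\delta=c/30$ and $\alpha=1-3\delta$. Then $\alpha\ge9/10$ and $3\delta\kappa\le c/(4D^2)$. Hence
$$-\alpha\Delta_b\log v\ge\alpha|\nabla\log v|^2+\Big(\kappa+\frac c{2D^2v}\Big)a^2.\tag{5.3}$$
This inequality is invariant under rescaling.

Take $\omega=v^{-\alpha}$ and $\sigma=1$, with $\mu$ to be fixed below. If $Q_1\equiv0$, there is nothing to prove. Otherwise, rescale so that (5.1) holds.

Put $\mathcal H=|\beta|^2+\mu|\nabla f_0|^2$. By (2.5), (2.6) and $|\beta|^2\ge2b^2$,
$$\begin{aligned}\tfrac12\Delta_b\Phi-2\mu\operatorname{div}Y&\ge\mathcal H-6a|\nabla f_0|-3a^2-\kappa a^2\Phi\\&\ge(1-\delta)\mathcal H+2\delta b^2-\frac{12}{\delta\mu}a^2-\kappa a^2\Phi.\end{aligned}$$
Cauchy–Schwarz gives $\mathcal H\ge\Phi|\nabla\ell|^2$. So (5.2) implies
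$$\Delta_b\ell-\operatorname{div}X\ge-(1+2\delta)|\nabla\ell|^2-\frac1\delta-\kappa a^2+\frac1\Phi\Big(2\delta b^2-\frac{12}{\delta\mu}a^2\Big).\tag{5.4}$$
We have $\ell=\log Q+\alpha\log v$ and $(1+2\delta)(1+\delta)\alpha\le1$. Therefore
$$(1+2\delta)|\nabla\ell|^2\le\frac2\delta|\nabla\log Q|^2+\alpha|\nabla\log v|^2.$$
Adding (5.3) and (5.4), we obtain
$$\Delta_b\log Q-\operatorname{div}X+\frac2\delta|\nabla\log Q|^2\ge\frac{c\,a^2}{2D^2v}-\frac1\delta+\frac1\Phi\Big(2\delta b^2-\frac{12}{\delta\mu}a^2\Big).$$

Apply Proposition 6 with $q=2/\delta$. At some point with $Q\ge Q(x_1)/2$,
$$\frac{c\,a^2\Phi}{2D^2v}+2\delta b^2\le\frac{12}{\delta\mu}a^2+\frac{C_1}\delta(a^2+\mu b^2).$$
Here $C_1\ge1$ depends only on $m$, and in particular not on $\mu$. We may therefore take $\mu=\delta^2/C_1$ from the start. Then
$$\frac{c\,a^2\Phi}{2D^2v}+\delta b^2\le C\delta^{-3}a^2.$$
Since $\Phi>0$ at this point, $a\ne0$ there. Thus $\Phi\le CD^2c^{-4}v$, and $Q^2\le\Phi/v^2\le CD^2c^{-5}$.

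By (5.1), $\max Q_1^2\le CD^2c^{-5}$. Evaluate at $x_0$ in the original structure, where $s=R_0/16$ and $\omega\ge1$:
$$R_0^2\,|d_bf|^2+c^2R_0^4\,|f_0|^2\le CD^2c^{-5}.$$
This gives both estimates. ∎

### Proof of Theorem 2

Let $w=\log u$, $a=|\nabla w|$, $b=|w_0|$ and $Y=w_0\tau\nabla w$. Take $\omega=1$ and $\mu=\Theta^{-3/2}$, where $\Theta\ge2$ will depend only on $m$. It suffices to show that $\max Q_1\le\Theta$, since evaluation at $x_0$ then gives the theorem.

Suppose not. By continuity, $\max Q_\sigma=\Theta$ for some $\sigma\in(0,1)$. Rescale so that (5.1) holds. Then $a\le Q\le4\Theta$ on $B_4$.

By (2.7), (2.3), $\Delta_bw=-a^2$ and $\mu\le1/2$,
$$\begin{aligned}\tfrac12L\Phi-2\mu\operatorname{div}Y&\ge\frac{a^4}{2m}+2mb^2+\mu|\nabla w_0|^2-6a|\nabla w_0|-3a^2-2\mu a^2b\\&\ge\frac{a^4}{4m}+b^2-\frac{12}\mu a^2.\end{aligned}$$
Here $\ell=\log Q$, so (5.2) gives
$$\begin{aligned}\frac1\Phi\Big(\frac{a^4}{4m}+b^2-\frac{12}\mu a^2\Big)&\le\Delta_b\ell-\operatorname{div}X+2|\nabla\ell|^2+2(a+1)|\nabla\ell|\\&\le\Delta_b\ell-\operatorname{div}X+6\Theta|\nabla\ell|^2+5\Theta.\end{aligned}$$
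Proposition 6 with $q=6\Theta$ gives a point where $\Phi\ge\Theta^2/4$ and
$$\frac{a^4}{4m}+b^2\le C\Theta^{3/2}a^2+C\Theta^{-1/2}b^2.$$
For large $\Theta$ the last term can be absorbed. Then $a^2\le C\Theta^{3/2}$ and $b^2\le C\Theta^3$. Hence $\Theta^2/4\le\Phi\le C\Theta^{3/2}$, which is false for large $\Theta$. ∎

## 6. Proof of Theorem 3

As in [BGKT], we estimate $r_\varepsilon$ uniformly for $\varepsilon>0$ and pass to the limit. To recover the full Ricci curvature we use mean-zero test functions, an idea found in Nitta's diameter bound [N].

By scaling, which preserves $\varepsilon K$, we may assume $K=1$ and $\varepsilon\le1$. The case $K=0$ follows by letting $K\downarrow0$. Constants in $O(\cdot)$ depend only on $m$.

Let $\varepsilon>0$ and $r=r_\varepsilon$. Take $x$ outside the cut locus, with $0<r(x)<R$. Put $l=\min\{r(x),1\}$. Let $\gamma:[0,l]\to M$ be the final segment of the unit-speed minimizing $g_\varepsilon$-geodesic from $x_0$ to $x$.

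Write $\gamma'=v+z\xi$ with $v\in H$, and put $h=z/\varepsilon$. Then $|v|^2+\varepsilon h^2=1$, so
$$|v|\le1,\qquad|z|\le1,\qquad|hz|\le1.\tag{6.1}$$
We will not need a bound on $h$ itself. Primes on vector fields denote $\nabla_{\gamma'}$. Note that $\nabla g_\varepsilon=0$.

**Variation formulas.** Let $V=X+u\xi$ be a field along $\gamma$ with $X\in H$ and $V(0)=0$. Put $\Gamma(s,t)=\exp^\nabla_{\gamma(t)}(sV(t))$ and $\mathcal E(s)=\frac12\int_0^l|\partial_t\Gamma|_{g_\varepsilon}^2dt$. At $s=0$,
$$W:=\nabla_s\partial_t\Gamma=V'+T(V,\gamma')=X'+u\tau v-z\tau X+(u'-2\langle X,Jv\rangle)\xi.$$
The first variation vanishes whenever $V(l)=0$. This gives
$$v'=-2hJv-z\tau v.\tag{6.2}$$

From now on take $u(t)=2\int_0^t\langle X,Jv\rangle$, so that $W$ is horizontal. At $s=0$,
$$\nabla_s\nabla_s\partial_t\Gamma=\mathcal R(V,\gamma')V+(\nabla_VT)(V,\gamma')+T(V,W).$$
Since $\nabla J=0$, it follows that
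$$\mathcal E''(0)=\int_0^l\Big(|W|^2+2h\langle JX,W\rangle+uA(W,v)+\langle\mathcal R(V,\gamma')X,v\rangle+(\nabla_VA)(uv-zX,v)\Big)dt.\tag{6.3}$$
We also have $r(\Gamma(s,l))\le r(x)-l+\sqrt{2l\mathcal E(s)}$, with equality at $s=0$. Comparing first and second derivatives gives
$$\nabla^2r(V(l),V(l))+l^{-1}\,dr(V(l))^2\le\mathcal E''(0).\tag{6.4}$$

**A frame.** Choose a solution $y$ of the linear equation $y'=-2hJy-z\tau y$ with $|y(l)|=1$ and $v=|v(l)|\,y$. By (6.2) this is possible, also when $v\equiv0$. Put $p=|y|$. Then $|p'|\le p$, so $p=1+O(l)$ and $1/p=1+O(l)$.

Set $E_1=y/p$ and $E_2=JE_1$. Complete these to an orthonormal frame of $H$ by fields parallel for the projection of the metric connection $\nabla_{\gamma'}+2hJ$ onto $\{E_1,E_2\}^\perp$. Then
$$E_i'=-2hJE_i+O(|z|)\qquad(1\le i\le2m).\tag{6.5}$$
For $i=1,2$ this follows from the equation for $y$. For $i\ge3$ it follows by differentiating $\langle E_i,E_1\rangle=\langle E_i,E_2\rangle=0$.

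**Claim.** Let $X=\phi E_i$, where $\phi(0)=0$ and $\phi'=O(1/l)$. If $i=2$, assume also $\int_0^l\phi p=0$. Then $u(l)=0$ and
$$\mathcal E''(0)=\int_0^l\big(\phi'^2-\phi^2\langle\mathcal R(E_i,v)v,E_i\rangle\big)dt+O(1).\tag{6.6}$$

*Proof.* If $i\ne2$, then $u\equiv0$. If $i=2$, then $u'=2|v(l)|\phi p$, so $u(l)=0$ and $u=O(l)$.

Put $U=W+2hJX$. By (6.5), $U=\phi'E_i+u\tau v+O(|z|)$. Using (6.1), the first three terms in the integrand of (6.3) add up to
$$|U|^2-2h\langle JX,U\rangle+uA(U,v)-2huA(JX,v)=\phi'^2-4huA(JX,v)+O(1/l).$$
By (2.1) and the bounds on $\nabla A$, the last two terms add up to $-\phi^2\langle\mathcal R(E_i,v)v,E_i\rangle+O(1)$.

The remaining term containing $h$ occurs only for $i=2$. It then equals $4h\,u\phi|v|\,A(E_1,E_1)$. Since $A(E_2,E_2)=-A(E_1,E_1)$, (6.5) gives
$$\frac d{dt}A(E_1,E_2)=4hA(E_1,E_1)+O(1).$$
The function $u\phi|v|$ vanishes at both endpoints and has derivative $O(1)$. Integration by parts shows that this term contributes $O(1)$. This proves the claim.

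**Summation.** Choose smooth $F:[0,1]\to\mathbb C$ and $G:[0,1]\to\mathbb R$ with
$$F(0)=G(0)=0,\qquad F(1)=G(1)=1,\qquad|F|^2=G^2,\qquad\int_0^1F=0.$$
Apply (6.4) and (6.6) to the $2m+1$ fields
$$\frac tlE_1,\qquad\frac{\operatorname{Re}F(t/l)}{p}E_2,\qquad\frac{\operatorname{Im}F(t/l)}{p}E_2,\qquad\frac{G(t/l)}{p}E_i\quad(3\le i\le2m).$$
Their values at $t=l$ are an orthonormal basis of $H_x$ and one zero vector. Since $v$ is a multiple of $E_1$, the curvature terms add up to $-p^{-2}G(t/l)^2\operatorname{Ric}(v,v)\le C$. Hence, at $x$,
$$\Delta_br+\frac{|\nabla r|^2}l\le\frac1l\Big(1+\int_0^1|F'|^2+(2m-2)\int_0^1G'^2\Big)+C.$$
We make two choices:

- For $F=G=3t^2-2t$, the bracket equals $8m-3$.
- For $F=te^{2\pi it^2}$ and $G=t$, it equals $2m+16\pi^2/5<2m+32$.

Since $1/r\le1/l\le1/r+1$, we conclude that $\frac12\Delta_br^2\le N_m+Cr$ off the cut locus.

The cut locus has measure zero. The function $r^2$ is locally semiconcave, so the singular part of $\Delta_br^2$ is nonpositive. The inequality therefore holds in the sense of distributions.

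Finally consider $\varepsilon=0$. It is standard that $r_\varepsilon\uparrow r_0$ uniformly on compact sets as $\varepsilon\downarrow0$. Fix $R'<R$. For small $\varepsilon$, the set $\{r_\varepsilon<R'\}$ lies in the compact set $\{r_1\le R'\}$, and therefore in $\{r_0<R\}$. So the inequality for $r_\varepsilon$ holds on $\{r_0<R'\}$, and it passes to the limit in distributions. ∎

## 7. Sharpness of Theorem 1

**The radius.** On the Heisenberg group, a horizontal coordinate function has $|\nabla u|=1$ and $|u|<R$ on $B(0,R)$. The vertical coordinate is harmonic, has $\xi u=1$, and is $O(R^2)$ on that ball. So both powers of $R$ in Theorem 1 are optimal, as are both growth rates in Corollary 4(1).

**The Ricci bound.** The Sasakian space form over complex hyperbolic space has $A=0$ and carries bounded nonconstant harmonic functions [CDRZ, §5]. Rescaling $\theta$ multiplies the Ricci bound and $|\nabla u|^2$ by the same factor. Letting $R\to\infty$ shows that linear dependence on the Ricci bound is optimal.

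**The torsion.** On $SL_2(\mathbb R)$, take a left-invariant frame with
$$[e_1,e_2]=-2\xi,\qquad[\xi,e_1]=-e_1,\qquad[\xi,e_2]=e_2.$$
Declare $e_1,e_2$ orthonormal, with $Je_1=e_2$. The connection that makes the frame parallel is the Tanaka–Webster connection. This complete pseudo-Hermitian manifold has $\mathcal R=0$, $\nabla A=0$ and $|A|=1$.

It carries bounded nonconstant harmonic functions, by Furstenberg's construction [F]. Let $\bar e_1,\bar e_2$ be the induced vector fields on $\mathbb{RP}^1$. They have no common zero, so $\bar e_1^2+\bar e_2^2$ is elliptic and has an invariant probability measure $\nu$. For smooth $\varphi$ on $\mathbb{RP}^1$, put
$$u(\gamma)=\int\varphi(\gamma p)\,d\nu(p),\qquad\gamma\in SL_2(\mathbb R).$$
Then $u$ is bounded, and $\Delta_bu(\gamma)=\int(\bar e_1^2+\bar e_2^2)(\varphi\circ\gamma)\,d\nu=0$. No probability measure on $\mathbb{RP}^1$ is $SL_2(\mathbb R)$-invariant, so some such $u$ is nonconstant.

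Thus the dependence on $|A|$ cannot be removed from Theorem 1, even when the connection is flat. Rescaling shows that linear dependence on $|A|$ is optimal.

## References

[AL] A. Agrachev, P. W. Y. Lee, *Bishop and Laplacian comparison theorems on three-dimensional contact sub-Riemannian manifolds with symmetry*, J. Geom. Anal. 25 (2015).

[BG] F. Baudoin, N. Garofalo, *Curvature-dimension inequalities and Ricci lower bounds for sub-Riemannian manifolds with transverse symmetries*, J. Eur. Math. Soc. 19 (2017).

[BGKT] F. Baudoin, E. Grong, K. Kuwada, A. Thalmaier, *Sub-Laplacian comparison theorems on totally geodesic Riemannian foliations*, arXiv:1706.08489.

[BGM] F. Baudoin, M. Gordina, P. Mariano, *On the Cheng–Yau gradient estimate for Carnot groups and sub-Riemannian manifolds*, Proc. Amer. Math. Soc. 147 (2019).

[BR] D. Barilari, L. Rizzi, *Bakry–Émery curvature and model spaces in sub-Riemannian geometry*, arXiv:1906.08307.

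[BW] F. Baudoin, J. Wang, *Curvature dimension inequalities and subelliptic heat kernel gradient bounds on contact manifolds*, Potential Anal. 40 (2014).

[BY] F. Baudoin, G. Yang, *Sub-Laplacian generalized curvature dimension inequalities on Riemannian foliations*, arXiv:2601.02035.

[CDRZ] T. Chong, Y. Dong, Y. Ren, W. Zhang, *Pseudo-harmonic maps from complete noncompact pseudo-Hermitian manifolds to regular balls*, J. Geom. Anal. 30 (2020); arXiv:1802.08034.

[Ch] H. I. Choi, *On the Liouville theorem for harmonic maps*, Proc. Amer. Math. Soc. 85 (1982).

[CKLT] S.-C. Chang, T.-J. Kuo, C. Lin, J. Tie, *CR sub-Laplacian comparison and Liouville-type theorem in a complete noncompact Sasakian manifold*, J. Geom. Anal. 29 (2019); arXiv:1506.03270.

[DRZ] Y. Dong, Y. Ren, B. Zhao, *Gradient estimates for the CR heat equation on complete noncompact pseudo-Hermitian manifolds*, arXiv:2302.09733.

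[F] H. Furstenberg, *A Poisson formula for semi-simple Lie groups*, Ann. of Math. 77 (1963).

[GN] N. Garofalo, D.-M. Nhieu, *Lipschitz continuity, global smooth approximations and extension theorems for Sobolev functions in Carnot–Carathéodory spaces*, J. Anal. Math. 74 (1998).

[LL] P. W. Y. Lee, C. Li, *Bishop and Laplacian comparison theorems on Sasakian manifolds*, Comm. Anal. Geom. 26 (2018).

[Lu] H. Luo, *Gradient estimate of subelliptic harmonic maps with potential*, arXiv:2204.07463.

[LV] P.-L. Lions, C. Villani, *Régularité optimale de racines carrées*, C. R. Acad. Sci. Paris 321 (1995).

[N] Y. Nitta, *A diameter bound for Sasaki manifolds*, Ann. Sc. Norm. Super. Pisa Cl. Sci. 13 (2014).

[R] Y. Ren, *Gradient estimate of positive eigenfunctions of sub-Laplacian on complete pseudo-Hermitian manifolds*, J. Geom. Phys. 149 (2020).

[RYC] Y. Ren, G. Yang, T. Chong, *Liouville theorem for pseudoharmonic maps from Sasakian manifolds*, J. Geom. Phys. 81 (2014).

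[T] S. Tanno, *Variational problems on contact Riemannian manifolds*, Trans. Amer. Math. Soc. 314 (1989).

[YZZ] G. Yang, B. Zhao, W. Zheng, *Sub-Laplacian comparison theorem and gradient estimates on complete noncompact contact Riemannian manifolds*, arXiv:2610.31720.
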